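\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title[The $K_{p,1}$-theorem for reducible varieties]{The $K_{p,1}$-theorem and Petri's theorem for reducible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green's $K_{p,1}$-theorem describes the irreducible projective varieties whose quadratic strand is as long as possible, or one step shorter. We extend it to all algebraic sets connected in codimension one, in every characteristic. If such a set $X$ has dimension $n$, codimension $e$ and degree at least $e+3$, then $\beta_{e-1,1}(X)\neq0$ in exactly two situations:
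\begin{enumerate}
\item[(i)] $X$ lies on a variety of minimal degree of dimension $n+1$;
\item[(ii)] $X$ lies on the union of two proper linear spaces meeting in dimension at most $n$.
\end{enumerate}
We also find the sharp next-to-extremal bounds for the quadratic strand in this class.

As an application, we obtain Petri's theorem for every reduced canonical curve, and in particular for every stable curve with very ample dualizing sheaf. The canonical ideal is generated by quadrics unless the curve lies on a surface of minimal degree or consists of two subcurves of positive genus meeting in a scheme of length three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. An \emph{algebraic set} is a reduced closed subscheme of a projective space, and a \emph{variety} is an irreducible one. Let $X\subseteq\p^{n+e}$ be a nondegenerate algebraic set of pure dimension $n\geq1$ and degree $d$, with ideal $I_X$ and coordinate ring $S_X$. Put $\beta_{p,q}(X)=\dim\tor_p(S_X,k)_{p+q}$. The numbers $\beta_{p,1}(X)$ form the \emph{quadratic strand}. We call $X$ \emph{connected in codimension one} if its components can be ordered so that each one after the first meets the union of the earlier ones in dimension $n-1$. Connected curves and arithmetically Cohen--Macaulay algebraic sets have this property.

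For varieties, the end of the quadratic strand is governed by a theorem of M. Green.

\medskip\noindent
\textbf{(a)} (\cite[Theorem 3.c.1]{G1}, \cite[Theorem 3.5]{NP})
\textit{Let $X$ be a variety of codimension $e\geq2$ in characteristic zero. Then $\beta_{p,1}(X)=0$ for $p>e$, and $\beta_{e,1}(X)\neq0$ only if $X$ has minimal degree $e+1$. If $d\geq e+3$, then $\beta_{e-1,1}(X)\neq0$ only if $X$ lies on a variety of minimal degree of dimension $n+1$.}
\medskip

Applied to a smooth canonical curve, the last statement is equivalent by duality to the theorem of Enriques, Babbage and Petri (\textit{cf.} \cite{SD}). Degenerating the curve leads to reducible algebraic sets, for which less is known. K. Han and S. Kwak settled the extremal case (see also \cite{AH} for the vanishing when $p>e$).

\medskip\noindent
\textbf{(b)} (\cite[Theorem 5.1]{HK})
\textit{If $X$ is connected in codimension one, then $\beta_{p,1}(X)\leq p\binom{e+1}{p+1}$, and equality for some $1\leq p\leq e$ forces $d=e+1$.}
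\medskip

For varieties with $d\geq e+2$ they lowered this bound by $\binom e{p-1}$, and they observed that the improved bound fails for reducible sets (\cite[Theorem 1.4, Example 5.5]{HK}). In dimension zero, L. Ghezzi proved the following conjecture of Cavaliere, Rossi and Valla.

\medskip\noindent
\textbf{(c)} (\cite[Theorem 4.1]{Gh})
\textit{A finite set $\Gamma$ spanning $\p^e$ has $\beta_{e-1,1}(\Gamma)\neq0$ if and only if it lies on a rational normal curve or on the union of two proper linear subspaces whose dimensions add up to $e$.}
\medskip

This leaves the problem of extending \textbf{(a)} to reducible sets of positive dimension. One cannot simply apply \textbf{(c)} to a general linear section, because the two linear subspaces need not lift to $X$ (Example \ref{ex:nolift}).

We say that a nondegenerate algebraic set is \emph{$p$-split} if it is contained in the union of two proper linear subspaces whose codimensions add up to at least $p+1$. For $X$ as above, $e$-split means that the two subspaces meet in dimension at most $n-1$, and $(e-1)$-split means that they meet in dimension at most $n$. Our first result says that splitting is the only new phenomenon.

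\begin{introthm}
Let $X\subseteq\p^{n+e}$ be a nondegenerate algebraic set of dimension $n\geq1$, codimension $e\geq2$ and degree $d$, connected in codimension one.
\begin{enumerate}
\item $\beta_{p,1}(X)=0$ for $p>e$.
\item $\beta_{e,1}(X)\neq0$ if and only if $X$ is a variety of minimal degree or is $e$-split.
\item Let $d\geq e+3$. Then $\beta_{e-1,1}(X)\neq0$ if and only if either
\begin{enumerate}
\item[$(\alpha)$] $X$ lies on a variety of minimal degree of dimension $n+1$, or
\item[$(\beta)$] $X$ is $(e-1)$-split.
\end{enumerate}
The two cases are exclusive, and $\beta_{e-1,1}(X)=e-1$ in case $(\alpha)$.
\end{enumerate}
\end{introthm}

Splitting also accounts for the failure of the improved bound of Han and Kwak.

\begin{introthm}
Let $X$ be as in Theorem A, with $d\geq e+2$. For $1\leq p\leq e$ we have the sharp bounds
\[
\beta_{p,1}(X)\leq
\begin{cases}
p\dbinom{e+1}{p+1}-\dbinom{e-1}{p-1}&\text{in general,}\\[10pt]
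p\dbinom{e+1}{p+1}-\dbinom{e}{p-1}&\text{if $X$ is not $e$-split.}
\end{cases}
\]
If $X$ is not $e$-split, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $X$ is arithmetically Gorenstein of degree $e+2$.
\item[$(ii)$] The second bound is attained for some $1\leq p\leq e-1$.
\item[$(iii)$] The second bound is attained for all $1\leq p\leq e$.
\end{enumerate}
\end{introthm}

When $S_X$ is Gorenstein, Theorem A becomes a statement about equations.

\begin{introthm}
Let $X\subseteq\p^{n+e}$ be a nondegenerate arithmetically Gorenstein algebraic set with $n\geq1$ and $e\geq2$, and suppose that $S_X$ has regularity $s\geq3$. Then $I_X$ is generated in degrees at most $s$. It has a minimal generator of degree $s$ if and only if $X$ is $(e-1)$-split or lies on a variety of minimal degree of dimension $n+1$.
\end{introthm}

\begin{introthm}
Let $C\subseteq\p^{g-1}$ be a connected reduced Gorenstein curve of arithmetic genus $g\geq4$, embedded by $|\omega_C|$. Then $I_C$ is generated by quadrics and cubics. Cubics are needed if and only if one of the following exclusive conditions holds:
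\begin{enumerate}
\item[$(\alpha)$] $C$ lies on an irreducible surface of degree $g-2$. In this case exactly $g-3$ cubics are needed.
\item[$(\beta)$] $C$ is the union of two connected subcurves of positive arithmetic genus whose intersection is a finite scheme of length $3$.
\end{enumerate}
\end{introthm}

F.-O. Schreyer extended Petri's analysis to singular canonical curves having a simple $(g-2)$-secant \cite{Sc}, and integral curves that need not be Gorenstein are studied in \cite{FGMS}. Particular classes of reducible curves were treated by D. Bayer and D. Eisenbud \cite{BE} and by M. Franciosi \cite{Fr}. Theorem D needs no assumption on secants, on the components or on the dual graph.

The main new ingredient is Proposition \ref{prop:special}. It says that for an algebraic set which is not split, a long quadratic strand persists, with a controlled loss, on \emph{every} linear section. We prove it by comparing the inner projections of one syzygy from different centers. It takes the place of the general position theorem, which is false for reducible sets and can fail for varieties in positive characteristic.

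Section 2 collects the tools on syzygies, inner projections and linear sections. Theorems A and B are proved in Section 3, and Theorems C and D in Section 4.

\section{Preliminaries}

\noindent
\textit{2.1.}\textbf{ Linear syzygies of quadrics.}

\begin{notation}
Let $V$ be the space of linear forms on $\p^r$, and let $S=\Sym V$.
\begin{itemize}
\item Points of $\p^r$ are represented by nonzero vectors of $V^*$. For a set $B$ of points, $\langle B\rangle$ is its span and $V_B\subseteq V$ is the space of forms vanishing on it.
\item For a subspace $Q\subseteq S_2$ and $p\geq1$, we put
\[
K_p(Q)=\ker\bigl(\partial:\wedge^{p-1}V\otimes Q\to\wedge^{p-2}V\otimes S_3\bigr),
\]
where $\partial$ is the Koszul differential. If $I$ is an ideal generated in degrees at least $2$, then $K_p(I_2)=\tor_{p-1}(I,k)_{p+1}$. For nondegenerate $X$ we write $K_p(X)=K_p((I_X)_2)$. Its dimension is $\beta_{p,1}(X)$.
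\item For $x\in V^*$, contraction on the exterior factor is denoted by $\iota_x$. It anticommutes with $\partial$, so it maps $K_{p+1}(Q)$ to $K_p(Q)$.
\item For $\gamma\in K_p(Q)$, the quadrics $\iota_{x_1}\cdots\iota_{x_{p-1}}\gamma$ span a subspace $Q_\gamma\subseteq Q$. It is the smallest one with $\gamma\in K_p(Q_\gamma)$.
\end{itemize}
\end{notation}

Clearly $Q\subseteq Q'$ implies $K_p(Q)\subseteq K_p(Q')$. By contraction, $K_p(Q)=0$ implies $K_{p+1}(Q)=0$. The ideal $(x_1,\dots,x_a)(y_1,\dots,y_b)$ in independent variables has $K_{a+b-1}\neq0$. Hence
\begin{equation}\label{eq:split}
X\text{ is $p$-split}\ \Longrightarrow\ K_p(X)\neq0.
\end{equation}

We need Green's linear syzygy theorem, which holds in all characteristics.

\begin{thm}[{\cite{G2}, \cite[Theorem 7.1]{Ei}}]\label{thm:lst}
Let $M=\bigoplus_{i\geq0}M_i$ be a finitely generated graded $S$-module and let $p\geq1$. Suppose that $\dim M_0\leq p$ and that the affine cone $\{v\otimes m\in V\otimes M_0\mid vm=0\}$ has dimension less than $p$. Then $\tor_p(M,k)_p=0$.
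\end{thm}

\noindent
\textit{2.2.}\textbf{ Inner projections of syzygies.}
The first lemma below goes back to S. Ehbauer \cite{Eh}. The second is the inequality of \cite[Theorem 3.1]{HK} for finite sets. We include proofs to show that the characteristic plays no role.

\begin{lem}\label{lem:proj}
Let $\gamma\in K_p(X)$ and let $B=\{b_1,\dots,b_c\}\subseteq X$ with $c\leq p-1$. Then $\iota_B\gamma:=\iota_{b_1}\cdots\iota_{b_c}\gamma$ belongs to $\wedge^{p-1-c}V_B\otimes\Sym^2V_B$.
\end{lem}

\begin{proof}
Contractions anticommute, so it suffices to treat a single point $b$. By exactness of the Koszul complex, $\gamma=\partial\tilde\gamma$ for some $\tilde\gamma\in\wedge^pV\otimes V$. Evaluating the second tensor factor at $b$ gives $\iota_b\tilde\gamma(b)=\gamma(b)=0$. Thus $\iota_b\tilde\gamma\in\wedge^{p-1}V_b\otimes V_b$, and $\iota_b\gamma=-\partial\iota_b\tilde\gamma$ has the required form.
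\end{proof}

\begin{lem}\label{lem:ineq}
Let $\Gamma$ be a finite set spanning $\p^e$, where $e\geq2$. For $q\in\Gamma$, let $\Gamma_q\subseteq\p^{e-1}$ be the image of $\Gamma\setminus\{q\}$ under the projection from $q$. Then for $p\geq1$,
\[
\beta_{p,1}(\Gamma)\leq\beta_{p,1}(\Gamma_q)+\beta_{p-1,1}(\Gamma_q)+\binom ep .
\]
If equality holds for some $p\leq e$, then $\beta_{1,1}(\Gamma)=\beta_{1,1}(\Gamma_q)+e$.
\end{lem}

\begin{proof}
Write $V=kz\oplus V_q$ and $Q=(I_\Gamma)_2$. Then $Q\subseteq zV_q\oplus\Sym^2V_q$ and $Q\cap\Sym^2V_q=(I_{\Gamma_q})_2$. By Lemma \ref{lem:proj}, $\iota_q$ maps $K_p(\Gamma)$ to $K_{p-1}(\Gamma_q)$, where $K_0=0$. Its kernel lies in $\wedge^{p-1}V_q\otimes Q$. Taking the coefficient of $z$ maps this kernel to
\[
\ker\bigl(\wedge^{p-1}V_q\otimes V_q\to\wedge^{p-2}V_q\otimes\Sym^2V_q\bigr)\cong\wedge^pV_q,
\]
and the kernel of the second map is $K_p(\Gamma_q)$. The inequality follows. In case of equality the second map is onto. If $p\leq e$, every element of $V_q$ is then the coefficient of $z$ in some quadric of $Q$.
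\end{proof}

\noindent
\textit{2.3.}\textbf{ Connectivity of finite sets.}
We use some standard matroid theory (\cite[Chapters 4 and 8]{Ox}). For a finite set $\Gamma\subseteq\p^r$ and $A\subseteq\Gamma$, put
\[
\rk A=\dim\langle A\rangle+1,\qquad \lambda(A)=\rk A+\rk(\Gamma\setminus A)-\rk\Gamma .
\]
The function $\lambda$ is submodular and invariant under complements. Therefore
\begin{equation}\label{eq:submod}
\begin{aligned}
\lambda(A\cap A')+\lambda(A\cup A')&\leq\lambda(A)+\lambda(A'),\\
\lambda(A\setminus A')+\lambda(A'\setminus A)&\leq\lambda(A)+\lambda(A').
\end{aligned}
\end{equation}
We call $\Gamma$ \emph{linearly connected} if $\lambda(A)\geq1$ for every nonempty proper subset $A$. Every finite set is the disjoint union of its maximal linearly connected subsets, which we call its \emph{summands}. The ranks of the summands add up to $\rk\Gamma$. In particular, a dependent set has a summand with more than one point. A minimal dependent set is called a \emph{circuit}, and circuits are linearly connected.

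\begin{thm}[{Tutte, \cite[Theorem 4.3.1]{Ox}}]\label{thm:tutte}
Let $\Gamma$ be a linearly connected set spanning $\p^e$, where $e\geq2$, and let $q\in\Gamma$. Then $\Gamma\setminus\{q\}$ or $\Gamma_q$ is linearly connected.
\end{thm}

\noindent
\textit{2.4.}\textbf{ General linear sections.}
Let $X$ be as in Theorem A. Let $\Lambda$ be a general $e$-plane and put $\Gamma=X\cap\Lambda$. For a union $Z$ of components of $X$ we write $\Gamma_Z=Z\cap\Lambda$, and we call such subsets of $\Gamma$ \emph{invariant}.

A general hyperplane section of a connected nondegenerate algebraic set of positive dimension is reduced and nondegenerate. When $n\geq2$, connectedness in codimension one passes to the section by Bertini's theorem. Hence $\Gamma$ consists of $d$ points spanning $\Lambda$. In the same way, $\Gamma_Z$ spans $\langle Z\rangle\cap\Lambda$ for each component $Z$.

\begin{lem}\label{lem:lefschetz}
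Let $Z$ be a union of components of $X$ such that $\Gamma_Z$ spans $\langle Z\rangle\cap\Lambda$. Regard $Z$ and $\Gamma_Z$ as subsets of their spans. Then the restriction $K_p(Z)\to K_p(\Gamma_Z)$ is injective for all $p\geq1$.
\end{lem}

\begin{proof}
This is the usual Lefschetz argument. Cut by one general linear form $h$ at a time; the hypothesis implies that all the intermediate sections are nondegenerate. Since $h$ is a nonzerodivisor on $S_Z$, reduction modulo $h$ preserves $\tor$ and identifies $K_p(Z)$ with $K_p((I_Z)_2|_{h=0})$. The latter is contained in $K_p(Z\cap\{h=0\})$.
\end{proof}

Let $G$ be the group of permutations of $\Gamma$ that preserve the function $\rk$ and each invariant subset. A \emph{block} is a subset $A\subseteq\Gamma$ such that, for every $g\in G$, the set $gA$ is equal to $A$ or disjoint from it.

\begin{lem}\label{lem:block}
A block with at least two points is invariant. In particular, a summand of an invariant set is invariant if it has at least two points.
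\end{lem}

\begin{proof}
Let $X_i$ and $X_j$ be components of $X$, possibly equal. The triples $(a,b,\Lambda)$ with $a\in X_i\cap\Lambda$, $b\in X_j\cap\Lambda$ and $a\neq b$ form a Grassmann bundle over an irreducible variety. So the monodromy group of the sections $X\cap\Lambda$, which is contained in $G$, is transitive on such pairs $(a,b)$.

Now let $A$ be a block containing distinct points $a$ and $b$. If $a'\in\Gamma\setminus\{b\}$ lies on the same component as $a$, some $g\in G$ sends $(a,b)$ to $(a',b)$. Then $gA=A$, so $a'\in A$.
\end{proof}

The next lemma is a case of Lov\'asz's description of the generic hyperplane section of a subspace arrangement \cite{Lo}. We give a direct proof.

\begin{lem}\label{lem:span}
If an invariant set $\Gamma_Z$ is linearly connected, then it spans $\langle Z\rangle\cap\Lambda$.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_m$ be vector spaces with sum $W$, and let $H$ be the kernel of a general $h\in W^*$. Suppose that $\sum(F_i\cap H)\neq H$. We claim that the indices can be divided into two nonempty groups for which the two sums of the $F_i\cap H$ are independent.

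Consider the linear map
\[
\Phi_h:W^*\oplus k^m\to\bigoplus_iF_i^*,\qquad(\ell,\varphi)\mapsto\bigl((\ell-\varphi_ih)|_{F_i}\bigr)_i .
\]
By assumption some $\ell\notin kh$ vanishes on every $F_i\cap H$. This gives $(\ell,\varphi)\in\ker\Phi_h$, and the $\varphi_i$ are not all equal.

Let $v\in W^*$. The rank of $\Phi_{h+tv}$ is maximal at $t=0$, so its derivative in $t$ maps $\ker\Phi_h$ into the image of $\Phi_h$. Hence there is $\ell'\in W^*$ with $\ell'=\varphi_iv$ on $F_i\cap H$ for all $i$. As $v$ is arbitrary, every relation $\sum w_i=0$ with $w_i\in F_i\cap H$ yields the relation $\sum\varphi_iw_i=0$. Iterating, we get $\sum f(\varphi_i)w_i=0$ for every polynomial $f$. So the $w_i$ add up to zero on each level set of $\varphi$, which proves the claim.

Apply the claim $n$ times, starting from the vector spaces spanned by the components of $Z$. If the lemma failed, we would find two independent groups at some stage. They would remain independent under further sections, contradicting the linear connectedness of $\Gamma_Z$.
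\end{proof}

\begin{lem}\label{lem:conn}
If $X$ is neither $e$-split nor a variety of minimal degree, then $\Gamma$ is linearly connected.
\end{lem}

\begin{proof}
We divide $X$ into pieces $Z_1,\dots,Z_m$. Each summand of $\Gamma$ with at least two points is invariant by Lemma \ref{lem:block} and defines one piece. Each remaining component of $X$ is a piece by itself. Put $r_i=\rk\Gamma_{Z_i}$. Then $\sum r_i=e+1$, and $\dim\langle Z_i\rangle=r_i+n-1$ by Lemma \ref{lem:span} and the remarks at the start of this subsection.

If $m=1$, then either $\Gamma$ is linearly connected, or $X$ is irreducible and $\Gamma$ is independent. The second possibility means that $X$ is a variety of minimal degree.

Let $m\geq2$. Order the pieces so that each one meets the union of the earlier ones in dimension $n-1$. By induction, $\dim\langle Z_1\cup\dots\cup Z_i\rangle\leq r_1+\dots+r_i+n-1$. So $\langle Z_1\cup\dots\cup Z_{m-1}\rangle$ has codimension at least $r_m$, while $\langle Z_m\rangle$ has codimension $e+1-r_m\geq1$. Thus $X$ is $e$-split.
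\end{proof}

\section{Proofs of the main theorems}

We first study how a syzygy restricts to an arbitrary linear subspace. We then use this to put a general section of $X$ in linearly general position.

\medskip\noindent
\textit{3.1.}\textbf{ Restriction to special linear subspaces.}
In this subsection $X\subseteq\p^r$ is any nondegenerate algebraic set. It may be finite.

\begin{lem}\label{lem:nolinear}
Suppose that $X$ is not $p$-split, and let $0\neq\gamma\in K_p(X)$. Then the zero locus of $Q_\gamma$ contains no linear subspace of codimension at most $p$.
\end{lem}

\begin{proof}
Suppose that it contains the subspace defined by $L\subseteq V$, where $\dim L\leq p$. Put $J=I_X\cap(L)$ and $N=(L)/J\subseteq S_X$. Then $\gamma$ is a nonzero element of $\tor_{p-1}(J,k)_{p+1}$. Since $\tor_{p-1}((L),k)$ is concentrated in degree $p$, it follows that $\tor_p(N,k)_{p+1}\neq0$.

Let $v\in V$ and $\ell\in N_1=L$ be nonzero forms with $v\ell=0$ in $S_X$. Then $X=X'\cup X''$ for unions of components $X'$ and $X''$ with $v\in V_{X'}$ and $\ell\in V_{X''}$. There are finitely many such decompositions. For each of them, the decomposable tensors in $V_{X'}\otimes V_{X''}$ form a cone of dimension
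\[
\dim V_{X'}+\dim V_{X''}-1\leq p-1,
\]
because $X$ is not $p$-split. This contradicts Theorem \ref{thm:lst} for $N(1)$.
\end{proof}

\begin{lem}\label{lem:top}
If a linearly connected finite set $\Gamma$ spans $\p^j$, where $j\geq1$, then $K_j(\Gamma)=0$.
\end{lem}

\begin{proof}
Linear connectedness implies that $\Gamma$ is not $j$-split. A point of $\Gamma$ is a linear subspace of codimension $j$ on which all quadrics of $\Gamma$ vanish. Now apply Lemma \ref{lem:nolinear}.
\end{proof}

\begin{prop}\label{prop:special}
Suppose that $X$ is not $p$-split and that $K_p(X)\neq0$. Then
\[
K_{p-c+1}\bigl((I_X)_2|_\Pi\bigr)\neq0
\]
for every linear subspace $\Pi\subseteq\p^r$ of codimension $c$ with $1\leq c\leq p$.
\end{prop}

\begin{proof}
Put $\bar Q=(I_X)_2|_\Pi$ and suppose that $K_{p-c+1}(\bar Q)=0$. Fix $0\neq\gamma\in K_p(X)$. If $c=p$, then $\bar Q=0$, contrary to Lemma \ref{lem:nolinear}. So let $c\leq p-1$.

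Let $W_0\subseteq V^*$ be the vector space underlying $\Pi$, and let $L=V_\Pi$. A \emph{center} is a set $B$ of $c$ points of $X$ with $V^*=W_0\oplus\operatorname{span}B$. Centers exist because $X$ is nondegenerate. Let $\pi_B:V^*\to W_0$ be the projection along $\operatorname{span}B$.

\smallskip
\emph{Step 1. For every center $B$,}
\begin{equation}\label{eq:vanish}
q(\pi_B(x))=0\qquad\text{for all }q\in Q_\gamma\text{ and }x\in X .
\end{equation}
Let $\gamma'\in\wedge^{p-1}V\otimes\bar Q$ be obtained by restricting the quadrics of $\gamma$ to $\Pi$, leaving the exterior factor unchanged. We have $V=L\oplus V_B$, and we identify $V_B$ with the space of linear forms on $\Pi$. The element $\gamma'$ is a Koszul cycle, and $L$ acts as zero on the coordinate ring of $\Pi$. Therefore
\[
\gamma'\in\bigoplus_{i=0}^c\wedge^iL\otimes K_{p-i}(\bar Q)=\wedge^cL\otimes K_{p-c}(\bar Q).
\]
Consequently the quadrics of $\iota_B\gamma'$ span the whole of $Q_\gamma|_\Pi$. They are the restrictions to $\Pi$ of the quadrics of $\iota_B\gamma$, which lie in $I_X\cap\Sym^2V_B$ by Lemma \ref{lem:proj}. The only element of $\Sym^2V_B$ restricting to $q|_\Pi$ is $q\circ\pi_B$. This proves \eqref{eq:vanish}.

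\smallskip
\emph{Step 2. A linear space in the zero locus of $Q_\gamma$.}
Fix a center $B$, put $\pi=\pi_B$, and write
\[
x=\pi(x)+\sum_{b\in B}[x:b]\,b .
\]
Form a bipartite graph with vertex classes $B$ and $X\setminus\Pi$, taken as disjoint sets, by joining $b$ and $x$ when $[x:b]\neq0$. It has no isolated vertices. Choose a connected component, with vertex classes $B_1$ and $X_1$, and let $W_1\subseteq W_0$ be the span of $\pi(X_1)$.

We claim that every $q\in Q_\gamma$ vanishes on $W_1$. By \eqref{eq:vanish}, it is enough to show that the polar form $\tilde q(u,w)=q(u+w)-q(u)-q(w)$ vanishes on $(\pi(x),\pi(x'))$ for distinct $x,x'\in X_1$. Take a shortest path
\[
x=x_0,\ b_1,\ x_1,\ \dots,\ b_m,\ x_m=x'
\]
in the graph. Then $[x_i:b_l]\neq0$ exactly when $l\in\{i,i+1\}$. Rescale the $x_i$ so that $[x_{i-1}:b_i]+[x_i:b_i]=0$ for all $i$.

For $0\leq s\leq t\leq m$, put $z_{s,t}=\pi(x_s)+\dots+\pi(x_t)$. Let $B'$ be obtained from $B$ by replacing $b_{s+1},\dots,b_t$ with $x_{s+1},\dots,x_t$. The matrix $([x_i:b_l])_{s<i,l\leq t}$ is triangular with nonzero diagonal, so $B'$ is a center. The vector $x_s+\dots+x_t$ has coefficient zero at each of $b_{s+1},\dots,b_t$, so $x_s-z_{s,t}\in\operatorname{span}B'$. Thus $z_{s,t}=\pi_{B'}(x_s)$, and $q(z_{s,t})=0$ by \eqref{eq:vanish}. With the convention $z_{1,0}=0$, we obtain
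\[
\tilde q(\pi(x_0),\pi(x_m))=q(z_{0,m})-q(z_{0,m-1})-q(z_{1,m})+q(z_{1,m-1})=0 .
\]

\smallskip
\emph{Step 3. The codimension of $W_1$.}
The set $X$ lies in the union of the two linear subspaces given by
\[
W_1\oplus\operatorname{span}B_1\qquad\text{and}\qquad W_0\oplus\operatorname{span}(B\setminus B_1).
\]
The second is proper, and their codimensions add up to $\operatorname{codim}W_1$. If the first is also proper, then $\operatorname{codim}W_1\leq p$ because $X$ is not $p$-split. Otherwise $W_1=W_0$, which has codimension $c\leq p$. In both cases Step 2 contradicts Lemma \ref{lem:nolinear}.
\end{proof}

\noindent
\textit{3.2.}\textbf{ The end of the quadratic strand.}
We need a refinement of Green's strong Castelnuovo lemma \cite[Theorem 3.c.6]{G1}. Its proof follows the idea of D. Eisenbud and S. Popescu \cite{EP} that a last syzygy of a rational normal curve involves all of its quadrics.

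\begin{lem}\label{lem:rnc}
Let $\Gamma\subseteq\p^e$, $e\geq2$, be a set of at least $e+3$ points in linearly general position, and let $0\neq\gamma\in K_{e-1}(\Gamma)$. Then $\Gamma$ lies on a rational normal curve $D$ with $K_{e-1}(\Gamma)=K_{e-1}(D)$ and $Q_\gamma=(I_D)_2$. For a general hyperplane $H$, the space $Q_\gamma$ is already spanned by the contractions of $\gamma$ with $e-2$ points of $H$.
\end{lem}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ consist of $e+3$ points, and let $D$ be the rational normal curve through them. The ideal $N=I_{\Gamma'}/I_D$ of the domain $S_D$ has $N_1=0$ and $\dim N_2=e-2$. Thus $\tor_{e-2}(N,k)_e=0$; this is clear for $e=2$ and follows from Theorem \ref{thm:lst} for $e\geq3$. Hence
\[
K_{e-1}(\Gamma)\subseteq K_{e-1}(\Gamma')=K_{e-1}(D),
\]
and $Q_\gamma\subseteq(I_D)_2$.

A general hyperplane $H$ meets $D$ in $e$ general points $x_1,\dots,x_e$. Let $z_1,\dots,z_e$ be the dual coordinates on $H$. For $i<j$, let $q_{ij}$ be the contraction of $\gamma$ with all the $x_l$ other than $x_i$ and $x_j$. It is nonzero, since $D$ is irreducible and nondegenerate.

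By Lemma \ref{lem:proj}, $q_{ij}|_H$ involves only $z_i$ and $z_j$. It vanishes at $x_i$ and $x_j$, and it is nonzero because $D$ lies on no reducible quadric. So it is a nonzero multiple of $z_iz_j$. The $\binom e2$ quadrics $q_{ij}$ are therefore independent and form a basis of $(I_D)_2$. It follows that $(I_D)_2=Q_\gamma\subseteq I_\Gamma$. Hence $\Gamma\subseteq D$ and $K_{e-1}(D)\subseteq K_{e-1}(\Gamma)$.
\end{proof}

\begin{mainthm}\label{thm:A}
Let $X\subseteq\p^{n+e}$ be a nondegenerate algebraic set of dimension $n\geq1$, codimension $e\geq2$ and degree $d$, connected in codimension one.
\begin{enumerate}
\item $\beta_{p,1}(X)=0$ for $p>e$.
\item $\beta_{e,1}(X)\neq0$ if and only if $X$ is a variety of minimal degree or is $e$-split.
\item Let $d\geq e+3$. Then $\beta_{e-1,1}(X)\neq0$ if and only if either
\begin{enumerate}
\item[$(\alpha)$] $X$ lies on a variety of minimal degree of dimension $n+1$, or
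\item[$(\beta)$] $X$ is $(e-1)$-split.
\end{enumerate}
The two cases are exclusive, and $\beta_{e-1,1}(X)=e-1$ in case $(\alpha)$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Let $\Gamma=X\cap\Lambda$ be as in Section 2.4. By Lemma \ref{lem:lefschetz}, $K_p(X)$ embeds in $K_p(\Gamma)$. This gives (1), since $S_\Gamma$ has projective dimension $e$. A variety of minimal degree and codimension $c$ has $\beta_{c,1}=c$. Together with \eqref{eq:split}, this proves the ``if'' parts of (2) and (3). The ``only if'' part of (2) follows from Lemmas \ref{lem:conn} and \ref{lem:top}.

Let $d\geq e+3$. In case $(\alpha)$, the set $\Gamma$ lies on a rational normal curve and is in linearly general position. Lemma \ref{lem:rnc} then gives $\beta_{e-1,1}(X)=e-1$. Two proper subspaces of $\Lambda$ whose codimensions add up to at least $e$ contain at most $e+2$ points of $\Gamma$, so $(\beta)$ fails.

It remains to prove $(\alpha)$ when $X$ is not $(e-1)$-split and there is a nonzero $\gamma\in K_{e-1}(X)$.

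\smallskip
\emph{Step 1. Every dependent invariant subset of $\Gamma$ spans $\Lambda$.}
By Lemma \ref{lem:block}, we may pass to a summand and assume that the subset $\Gamma_Z$ is linearly connected and has at least two points. Put $\Pi=\langle Z\rangle$ and $j=\dim\langle\Gamma_Z\rangle\geq1$. By Lemma \ref{lem:span}, $\Pi$ has codimension $e-j$. Lemmas \ref{lem:lefschetz} and \ref{lem:top} give
\[
K_j\bigl((I_X)_2|_\Pi\bigr)\subseteq K_j(Z)\hookrightarrow K_j(\Gamma_Z)=0 .
\]
If $j<e$, this contradicts Proposition \ref{prop:special} with $p=e-1$ and $c=e-j$.

\smallskip
\emph{Step 2. The set $\Gamma$ is not $(e-1)$-split.}
By Lemma \ref{lem:conn}, $\Gamma$ is linearly connected. Suppose that it is $(e-1)$-split. Then there is a subset $A$ with
\[
\lambda(A)=1,\qquad|A|\geq2,\qquad|\Gamma\setminus A|\geq2 .
\]
Choose such an $A$ of least cardinality. The ranks of $A$ and $\Gamma\setminus A$ are at least $2$ and add up to $e+2$, so neither set spans $\Lambda$.

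Let $R$ be the space of linear relations among vectors representing the points of $\Gamma$. Its dimension is $d-e-1\geq2$. For $a\in\Gamma$, let $\xi_a\in R^*$ be the coefficient of $a$. Counting the relations supported outside a subset $T$ gives
\begin{equation}\label{eq:dual}
\rk(\Gamma\setminus T)=e+1-|T|+\dim\operatorname{span}\{\xi_a\mid a\in T\}.
\end{equation}
In particular, all the $\xi_a$ are nonzero, since $\Gamma$ is linearly connected.

Suppose first that $A$ is independent. Then \eqref{eq:dual} and $\lambda(A)=1$ show that the $\xi_a$ with $a\in A$ are proportional. Let $T\supseteq A$ consist of all the points whose functional is proportional to these. By \eqref{eq:dual}, proportionality is determined by the rank function. So $T$ is a block, and it is invariant by Lemma \ref{lem:block}. The invariant set $\Gamma\setminus T$ does not span $\Lambda$. It is dependent, because it supports a hyperplane of $R$. This contradicts Step 1.

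Suppose now that $A$ is dependent, so that $|A|\geq3$. We show that $A$ is a block. Otherwise, some translate $A'=gA$ meets $A$ and differs from it. By \eqref{eq:submod} and linear connectedness, $\lambda(A\setminus A')=1$. The minimality of $A$ forces $|A\setminus A'|=1$. Hence $|A\cap A'|\geq2$ and $|A\cup A'|=|A|+1<d$. Applying \eqref{eq:submod} again gives $\lambda(A\cap A')=1$, contrary to minimality. Thus $A$ is a block, hence invariant. It is dependent and does not span $\Lambda$, which again contradicts Step 1.

\smallskip
\emph{Step 3. The set $\Gamma$ is in linearly general position.}
If not, some circuit $\Gamma_0\subseteq\Gamma$ spans a subspace $\Pi\subseteq\Lambda$ of dimension $j$ with $1\leq j\leq e-1$. By Lemma \ref{lem:top},
\[
K_j\bigl((I_\Gamma)_2|_\Pi\bigr)\subseteq K_j(\Gamma_0)=0 .
\]
As $K_{e-1}(\Gamma)\neq0$, this contradicts Proposition \ref{prop:special}, which applies to $\Gamma$ by Step 2.

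\smallskip
\emph{Step 4. Construction of the variety of minimal degree.}
For a linear subspace $M\subseteq\p^{n+e}$, let $Q(M)\subseteq(I_X)_2$ be the span of the contractions of $\gamma$ with $e-2$ points of $M$. Apply Lemma \ref{lem:rnc} to the restriction of $\gamma$ to $\Lambda$, and let $D_\Lambda$ be the resulting curve. Restriction to $\Lambda$ is injective on $(I_X)_2$. It maps $Q(\Lambda)$ onto $(I_{D_\Lambda})_2$, and it maps $Q(H)$ onto the same space for a general hyperplane $H$ of $\Lambda$. Hence $Q(H)=Q(\Lambda)$ for a general flag $H\subseteq\Lambda$.

Choose general points $y_0,\dots,y_{2e+1}\in\p^{n+e}$ and put $\Lambda_i=\langle y_i,\dots,y_{i+e}\rangle$. Then
\[
Q(\Lambda_i)=Q(\langle y_{i+1},\dots,y_{i+e}\rangle)=Q(\Lambda_{i+1})\qquad(0\leq i\leq e).
\]
Since $(\Lambda_0,\Lambda_{e+1})$ is a general pair of $e$-planes, $Q=Q(\Lambda)$ does not depend on the general $e$-plane $\Lambda$.

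The zero locus of $Q$ meets a general $e$-plane in a rational normal curve. It therefore has a component $Y$ of dimension $n+1$ and degree $e$ with $Y\cap\Lambda=D_\Lambda$. This component contains the general sections of $X$, so it contains $X$. Thus $Y$ is nondegenerate of codimension $e-1$ and degree $e$, which proves $(\alpha)$.
\end{proof}

\begin{exmp}\label{ex:nolift}
A splitting of the general section need not come from a splitting of $X$. Let $e\geq3$, let $H\subseteq\p^{e+1}$ be a hyperplane, and let $Z\subseteq H$ be an irreducible curve lying on no quadric of $H$. Put $X=Z\cup L_1\cup L_2$, where $L_1$ and $L_2$ are general lines meeting $Z$.

The set $\Gamma$ lies on the union of a hyperplane and a line, so $\beta_{e-1,1}(\Gamma)\neq0$. If two proper linear spaces cover $X$, one of them is $H$ and the other contains the $3$-plane $\langle L_1\cup L_2\rangle$. Their codimensions add up to at most $e-1$, so $(\beta)$ fails. Condition $(\alpha)$ fails as well, since $\Gamma$ is not in linearly general position. Hence $\beta_{e-1,1}(X)=0$.
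\end{exmp}

\begin{rem}
As in the irreducible case, the hypothesis $d\geq e+3$ cannot be dropped from part (3). The cubic Veronese surface has $d=e+2$ and $\beta_{e-1,1}\neq0$, but it lies on no threefold of minimal degree (\cite[p.~151]{G1}).
\end{rem}

\noindent
\textit{3.3.}\textbf{ Sharp bounds and the extremal case.}
Put $b(e,p)=p\binom{e+1}{p+1}$. Then
\begin{equation}\label{eq:rec}
b(e,p)=b(e-1,p)+b(e-1,p-1)+\binom ep .
\end{equation}

\begin{rem}\label{rem:circuit}
For $e\geq2$, a circuit spanning $\p^e$ consists, in suitable coordinates, of the coordinate points and $[1:\dots:1]$. It is arithmetically Gorenstein, and its ideal is generated by the quadrics $x_i(x_j-x_l)$ with $i,j,l$ distinct. For fixed $i$, these span $x_i$ times a space of $e-1$ linear forms. The Koszul syzygies of those forms show that, for each $1\leq p\leq e-1$, the spaces $Q_\gamma$ with $\gamma\in K_p$ span all the quadrics of the circuit.
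\end{rem}

\begin{lem}\label{lem:bounds}
Let $\Gamma$ be a dependent finite set spanning $\p^e$, and let $1\leq p\leq e$.
\begin{enumerate}
\item If $\Gamma$ is linearly connected, then $\beta_{p,1}(\Gamma)\leq b(e,p)-\binom e{p-1}$. If equality holds and $p\leq e-1$, then $\Gamma$ is a circuit.
\item In general, $\beta_{p,1}(\Gamma)\leq b(e,p)-\binom{e-1}{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We argue by induction on $e$. The case $p=e$ is Lemma \ref{lem:top}, so let $p\leq e-1$. Choose a minimal linearly connected spanning subset $\Gamma'\subseteq\Gamma$ and a point $q\in\Gamma'$. The set $\Gamma'\setminus\{q\}$ still spans, so it is not linearly connected. By Theorem \ref{thm:tutte}, $\Gamma'_q$ is linearly connected. Lemma \ref{lem:ineq}, the induction hypothesis and \eqref{eq:rec} give
\[
\beta_{p,1}(\Gamma)\leq\beta_{p,1}(\Gamma')\leq b(e,p)-\binom{e-1}{p-1}-\binom{e-1}{p-2}=b(e,p)-\binom e{p-1}.
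\]

Suppose that equality holds. We claim that $\beta_{1,1}(\Gamma')=\binom{e+1}2-1$. This is clear if $p=1$. If $p\geq2$, then $\Gamma'_q$ attains the bound at $p-1$, so it is a circuit by induction. The claim then follows from the last assertion of Lemma \ref{lem:ineq}.

Take $e+1$ independent points of $\Gamma'$ as the coordinate points. By the claim, the nonzero vectors $(y_iy_j)_{i<j}$ attached to the remaining points $y\in\Gamma'$ are all proportional. So these points have the same support, which is the full index set by linear connectedness. Since $e\geq2$, they coincide. Thus $\Gamma'$ is a circuit. Finally, $K_p(\Gamma)=K_p(\Gamma')$, so Remark \ref{rem:circuit} gives $I_{\Gamma'}\subseteq I_\Gamma$. Hence $\Gamma=\Gamma'$.

(2) Passing to a spanning subset, we may assume that $|\Gamma|=e+2$. If $\Gamma$ is a circuit, we use (1). Otherwise $e\geq2$, and some $q\in\Gamma$ lies outside the span of the other points. Then $\Gamma_q$ consists of $e+1$ distinct points. The bound follows by induction from Lemma \ref{lem:ineq}, \eqref{eq:rec} and $\beta_{e,1}(\Gamma_q)=0$.
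\end{proof}

\begin{mainthm}\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}, with $d\geq e+2$. For $1\leq p\leq e$ we have the sharp bounds
\[
\beta_{p,1}(X)\leq
\begin{cases}
b(e,p)-\binom{e-1}{p-1}&\text{in general,}\\[4pt]
b(e,p)-\binom{e}{p-1}&\text{if $X$ is not $e$-split.}
\end{cases}
\]
If $X$ is not $e$-split, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $X$ is arithmetically Gorenstein of degree $e+2$.
\item[$(ii)$] The second bound is attained for some $1\leq p\leq e-1$.
\item[$(iii)$] The second bound is attained for all $1\leq p\leq e$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Both bounds follow from Lemmas \ref{lem:lefschetz}, \ref{lem:conn} and \ref{lem:bounds}.

$(i)\Rightarrow(iii)$: The $h$-vector of $X$ is symmetric, so it is $(1,e,1)$. Self-duality of the resolution gives $\beta_{p,2}(X)=\beta_{e-p,0}(X)=0$ for $p<e$. The Hilbert series then yields
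\[
\beta_{p,1}(X)=e\binom ep-\binom e{p+1}-\binom e{p-1}=b(e,p)-\binom e{p-1}.
\]
The implication $(iii)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(i)$: By Lemma \ref{lem:bounds}, $\Gamma$ is a circuit and $K_p(X)\to K_p(\Gamma)$ is bijective. Remark \ref{rem:circuit} shows that $I_X$ maps onto $I_\Gamma$. So $S_\Gamma$ is the quotient of $S_X$ by $n$ general linear forms. The quotient by one more general form has length $e+2$, which is the multiplicity of $S_X$. Hence $S_X$ is Cohen--Macaulay, and it is Gorenstein because $S_\Gamma$ is.

Cones over circuits attain the second bound. For the first, take a cone over three collinear points together with $e-1$ general points of $\p^e$. An Artinian reduction has Hilbert function $(1,e,1)$ and maps onto $k[x]/(x^3)$. In suitable variables $x_1,\dots,x_e$, its quadrics are therefore spanned by all the monomials other than $x_e^2$. The Eliahou--Kervaire formula gives $\beta_{p,1}=b(e,p)-\binom{e-1}{p-1}$.
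\end{proof}

\section{Equations of Gorenstein algebraic sets and canonical curves}

\noindent
\textit{4.1.}\textbf{ Generators of the highest degree.}

\begin{mainthm}\label{thm:C}
Let $X\subseteq\p^{n+e}$ be a nondegenerate arithmetically Gorenstein algebraic set with $n\geq1$ and $e\geq2$, and suppose that $S_X$ has regularity $s\geq3$. Then $I_X$ is generated in degrees at most $s$. It has a minimal generator of degree $s$ if and only if $X$ is $(e-1)$-split or lies on a variety of minimal degree of dimension $n+1$.
\end{mainthm}

\begin{proof}
By Hartshorne's theorem \cite{Ha}, $X$ is connected in codimension one. Its $h$-vector has the form $(1,e,\dots,e,1)$, so $d\geq2e+2\geq e+3$. Self-duality of the resolution gives
\[
\beta_{1,s}(X)=\beta_{e-1,0}(X)=0,\qquad\beta_{1,s-1}(X)=\beta_{e-1,1}(X).
\]
Now apply Theorem \ref{thm:A}(3).
\end{proof}

\noindent
\textit{4.2.}\textbf{ Reduced canonical curves.}
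Let $C\subseteq\p^{g-1}$ be a connected reduced Gorenstein curve of arithmetic genus $g\geq4$, embedded by $|\omega_C|$. Here $e=g-2$ and $d=2g-2$. A \emph{decomposition} $C=Z\cup Z'$ is a partition of the components into two nonempty groups.

\begin{lem}\label{lem:cut}
The curve $C$ is not $e$-split. It is $(e-1)$-split if and only if it has a decomposition into connected subcurves $Z$ and $Z'$ of positive arithmetic genus such that $Z\cap Z'$ has length $3$.
\end{lem}

\begin{proof}
Consider any decomposition. Let $\delta$ be the length of $Z\cap Z'$, and let $a$ and $a'$ be the numbers of connected components of $Z$ and $Z'$. The space of linear forms vanishing on $Z'$ is $H^0(\omega_Z)$, which has dimension $h^1(\mathcal O_Z)$. From $\chi(\mathcal O_C)=\chi(\mathcal O_Z)+\chi(\mathcal O_{Z'})-\delta$ we get
\begin{equation}\label{eq:codim}
\operatorname{codim}\langle Z\rangle+\operatorname{codim}\langle Z'\rangle=h^1(\mathcal O_{Z'})+h^1(\mathcal O_Z)=g-1+a+a'-\delta .
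\end{equation}

We first recall why $\delta\geq3$ (\textit{cf.} \cite{CFHR}). Suppose that $\delta\leq2$. Replace $Z$ by one of its connected components, and then replace the new $Z'$ by one of its connected components. This does not increase $\delta$ and makes both sides connected. By \eqref{eq:codim}, $\langle Z\rangle\cap\langle Z'\rangle$ now has dimension $\delta-2$. It contains a scheme of length $\delta\in\{1,2\}$, which is impossible.

Applying this to each connected component of either side, we get $\delta\geq3\max\{a,a'\}$ for every decomposition. So the sum \eqref{eq:codim} is at most $g-2=e$, with equality exactly when $a=a'=1$ and $\delta=3$. In that case the two spans are proper if and only if both subcurves have positive arithmetic genus.
\end{proof}

The next lemma is Max Noether's theorem. For planar singularities it is due to M. Franciosi and E. Tenni \cite{FT}. We include the short argument in the generality we need.

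\begin{lem}\label{lem:noether}
The ring $S_C$ is Gorenstein of regularity $3$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a general hyperplane section of $C$. It is linearly connected by Lemmas \ref{lem:cut} and \ref{lem:conn}. Dividing by a linear form that vanishes nowhere on $\Gamma$, identify the linear forms on $\Gamma$ with a subspace $U\subseteq k^\Gamma$ of dimension $g-1$ containing the constants.

By the residue theorem, $U$ is isotropic for a nondegenerate diagonal bilinear form on $k^\Gamma$. Since $|\Gamma|=2g-2$, we have $U^\perp=U$. Therefore $(U^2)^\perp=\{f\mid fU\subseteq U\}$. This is a subalgebra of $k^\Gamma$, and a nontrivial idempotent in it would contradict linear connectedness. So $(U^2)^\perp=k$, and consequently $(U^3)^\perp=0$.

The Hilbert function of $\Gamma$ is thus $1,\,g-1,\,2g-3,\,2g-2,\,2g-2,\dots$. Summing, we obtain
\[
\dim(S_C)_t\geq(2t-1)(g-1)=h^0(\omega_C^{\otimes t})\qquad(t\geq2).
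\]
So $C$ is arithmetically Cohen--Macaulay. The lemma follows because $\omega_C=\mathcal O_C(1)$.
\end{proof}

\begin{mainthm}\label{thm:D}
Let $C\subseteq\p^{g-1}$ be a connected reduced Gorenstein curve of arithmetic genus $g\geq4$, embedded by $|\omega_C|$. Then $I_C$ is generated by quadrics and cubics. Cubics are needed if and only if one of the following exclusive conditions holds:
\begin{enumerate}
\item[$(\alpha)$] $C$ lies on an irreducible surface of degree $g-2$. In this case exactly $g-3$ cubics are needed.
\item[$(\beta)$] $C$ is the union of two connected subcurves of positive arithmetic genus whose intersection is a finite scheme of length $3$.
\end{enumerate}
\end{mainthm}

\begin{proof}
By Lemma \ref{lem:noether}, Theorem \ref{thm:C} applies with $s=3$, and its proof shows that the number of minimal cubic generators is $\beta_{e-1,1}(C)$. The assertions now follow from Theorem \ref{thm:A}(3) and Lemma \ref{lem:cut}.
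\end{proof}

\begin{rem}
For a stable curve, $(\beta)$ can be read from the dual graph: some three edges separate it into two connected parts, each containing a cycle or a vertex of positive genus. By \eqref{eq:codim}, the spans of the two subcurves then meet in a line through the three nodes. This line lies on every quadric containing $C$, just as the trisecant lines of a trigonal curve do.
\end{rem}

\end{document}
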